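# Maintaining the longest palindromic substring under block-wise edits in optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A longest palindromic substring (LPS) of a string of length $n$ can be found in $O(n)$ time. Funakoshi et al. showed how to find it again quickly after one edit, provided that the edit is then undone. In this paper, we study the fully dynamic problem, where edits accumulate. We present a Las Vegas data structure that is built in $O(n)$ expected time. It maintains an LPS in $O(\ell+\log n)$ expected time whenever an arbitrary substring is replaced by a string of length $\ell$. We also prove a matching $\Omega(\log n)$ cell-probe lower bound, which holds already for $\ell=2$. The data structure represents all maximal palindromes, and it supports concatenation, substring extraction and reversal of persistent strings in $O(\log n)$ expected time. It applies equally to the reverse-complement palindromes of DNA.

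## 1 Introduction

A *palindrome* is a string equal to its reversal. The *longest palindromic substring* (*LPS*) problem is one of the oldest in string processing. Manacher [13] solved it in linear time, and his algorithm in fact finds the maximal palindrome at every center [3].

A single edit can change $\Omega(n)$ maximal palindromes. Nevertheless, Funakoshi, Nakashima, Inenaga, Bannai and Takeda [6] showed that, after linear preprocessing, the LPS following a *block-wise edit* can be found in $O(\ell+\log\log n)$ time. Such an edit replaces any substring by a given string of length $\ell$. Their edits are only queries, so the string itself never changes. This leaves the question of what it costs to keep the LPS of a string that does change.

We show that the answer is $\Theta(\ell+\log n)$ per block-wise edit (Theorems 1 and 2). Our upper bound holds in a much more general setting. We maintain a collection of strings, and each concatenation, substring extraction or reversal takes $O(\log n)$ expected time and preserves its arguments. Hence blocks of any length can be moved, copied or reversed in logarithmic time. The result also covers reverse-complement palindromes, which were raised as future work in [6].

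The obstacle is that an edit can extend palindromes at $\Theta(\log n)$ different length scales. Measuring each extension with a dynamic longest common extension (LCE) query would cost $\Theta(\log^2 n)$ time in total. We avoid this as follows. Consider the largest scale at which a palindrome extends substantially across the edit.

- At much smaller scales, the neighborhood of the edit is the mirror image of an unedited place. Its palindromes can be copied.
- At much larger scales, all extensions are tiny. Each palindrome carries a short description of the text around its ends, from which a tiny extension is computed in constant time.
- Only $O(\sqrt{\log n})$ scales remain, and we handle each in $O(\sqrt{\log n})$ time.

### Related Work

Amir et al. [2] maintain an LPS in $\tilde O(\sqrt n)$ time per single-character edit. Amir and Boneh [1] achieve polylogarithmic time for single-character substitutions. They divide the maximal palindromes into length classes, as we do, and an update may use a search and an LCE query for each of $O(\log^2 n)$ candidates. We are not aware of an earlier $o(\log^2 n)$ bound even for substitutions, nor of a lower bound for the problem. Palindromes have also been studied in other non-static settings, such as unique palindromes after an edit [14] and tries under leaf updates [16].

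Gawrychowski et al. [7] maintain strings under splits and concatenations in $O(\log n)$ time, and they show that this is optimal even for testing equality. By our result, maintaining all maximal palindromes is asymptotically no more expensive.

Several of our tools are adapted from earlier work. Our parsing is a left-to-right variant of recompression [8], with the random choices of [7] and the length thresholds of [10], analyzed as in [9]. Level-by-level insertion into tries follows the approach of [7]. Doubling over arithmetic progressions of centers comes from [3], and copying from a mirror position is Manacher's idea. The division into unchanged, shortened and extended palindromes follows [6]. The lower bound uses the information transfer method of Pătraşcu and Demaine [15] with the standard bit-reversal sequence.

## 2 Preliminaries

### 2.1 String Notations

We use the word RAM with $\Theta(\log n)$-bit words and an integer alphabet of size polynomial in $n$. We write $S(i,j]$ for $S[i+1]\cdots S[j]$, and $\mathit{lcp}$ for the length of the longest common prefix. An integer $p\ge1$ is a *period* of $S$ if $S[i]=S[i+p]$ whenever both letters exist.

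Fix an involution $\theta$ of the alphabet, and let $S^R=\theta(S[|S|])\cdots\theta(S[1])$. A string $S$ is a *palindrome* if $S=S^R$. The identity gives ordinary palindromes, and base complementation gives those of DNA.

A *center* of $S$ is an integer $c\in[0,|S|]$. Its *radius* $\mathrm{rad}_S(c)$ is the largest $r$ such that $S(c-r,c+r]$ is a palindrome. This palindrome is the *maximal palindrome* at $c$. We store every input string with each letter doubled. The radii of the doubled string are exactly the lengths of the maximal palindromes, odd and even, of the input. It therefore suffices to maintain radii.

Let $\#$ be a new letter. The *right ray* of $c$ is $S(c,|S|]\#$, and its *left ray* is $(S(0,c])^R\#$. The radius is the $\mathit{lcp}$ of the two rays, where a match of $\#$ with $\#$ is not counted. A center is *$k$-long* if its radius is at least $2^k$. It has *scale* $k$ if its radius lies in $[2^k,2^{k+1})$.

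### 2.2 Known Data Structures

We use hash tables and the following results, all on inputs of size polynomial in $n$.

**Fact 1** ([7]). A persistent collection of strings can be maintained with splits and concatenations in $O(\log n)$ time, and insertion of an explicit string $X$ in $O(|X|+\log n)$ time. The $\mathit{lcp}$ of two members is returned in $O(1)$ time. Answers are always correct. The time bounds hold with high probability, and so in expectation if we rebuild after a failure.

**Fact 2.**

(a) In a tree that grows by leaf insertions and edge subdivisions, updates and lowest common ancestor queries take $O(1)$ time [4].

(b) Suppose that the nodes of such a tree have integer depths increasing away from the root. Updates, and finding the highest ancestor of a node with at least a given depth, take the time of dynamic predecessor search [12]. This is $O(\log\log n)$ in expectation.

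(c) For a list with disjoint subsets, inserting into the list or into a subset takes $O(\log\log n)$ expected time. So does finding the predecessor, and hence the successor, of a list element in a given subset [11, Theorem 5.1].

We keep every string and its reversal in the structure of Fact 1. Thus any single radius can be computed in $O(\log n)$ expected time.

### 2.3 Our Problems

In the *dynamic LPS problem* we maintain a collection of strings, each of length at most $n$, under polynomially many operations of the following kinds:

- $\mathsf{make}(X)$ adds an explicitly given string $X$;
- $\mathsf{concat}(X,Y)$ adds $XY$;
- $\mathsf{substring}(S,i,j)$ adds $S(i,j]$;
- $\mathsf{reverse}(S)$ adds $S^R$.

The arguments stay in the collection. A query asks for the length and position of an LPS of a member, or for its maximal palindrome at a given center.

A *block-wise edit* turns $T$ into $T(0,i]\,X\,T(j,|T|]$, where $|X|=\ell$. It consists of one $\mathsf{make}$ and $O(1)$ other operations. Single-character edits are special cases.

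### 2.4 Properties of Maximal Palindromes

The next lemma is essentially from [3]. We include a proof that covers every $\theta$.

**Lemma 1.** Suppose that an interval of diameter at most $2^{k-1}$ contains at least two $k$-long centers. Then its $k$-long centers form an arithmetic progression, say with difference $\delta$. There is a fragment $S(a,b]$ with period $2\delta$ such that each of these centers $c$ satisfies $\mathrm{rad}(c)\ge\min\{c-a,b-c\}$, with equality unless $c=(a+b)/2$.

*Proof.* Call $S(c-2^k,c+2^k]$ the seed of $c$. Composing two reflections shows that the union of the seeds of two of the centers, $c$ and $c'$, has period $2|c-c'|$.

Let $c<c'$ be a closest pair, let $\delta=c'-c$, and let $c''$ be any other $k$-long center of the interval. Put $\gamma=\gcd(\delta,|c''-c|)$. By the periodicity lemma [5], the seed of $c$ has period $2\gamma$, and hence so does the union of the three seeds. A fragment with period $2\gamma$ that contains the seed of $c$ is symmetric about every $c+j\gamma$, as far as it reaches on both sides. Thus $c+\gamma$ is $k$-long, and $\gamma=\delta$.

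Consequently all seeds lie in one maximal fragment $S(a,b]$ with period $2\delta$, and the centers form a progression. Each palindrome reaches the nearer end of this fragment. If it reaches only one end, then either the string ends there, or the period breaks on that side only. In both cases the palindrome stops. ∎

**Lemma 2.** Let $c_1<\dots<c_t$ be a progression of $k$-long centers in such an interval, and let $\rho(c)=\min\{\mathrm{rad}(c),M\}$ for some $M$. Then
$$\rho(c)=\min\{\rho(c_1)+c-c_1,\ \rho(c_t)+c_t-c,\ M\}\tag{1}$$
for every member $c$, except possibly for three *test centers*: $c_1$, $c_t$, and the member at which the first two terms are equal. For any other member, the palindrome starts at $a$ if the first term is strictly smallest, and it ends at $b$ if the second is.

*Proof.* The function $f(c)=\min\{c-a,b-c,M\}$ is 1-Lipschitz and $f\le\rho$. Hence every term of (1) is at least $f(c)$. Let $c_1<c<c_t$. If $f(c)=M$, we are done.

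If $f(c)=c-a<M$, then $\rho(c_1)=c_1-a$, so the first term equals $f(c)$. Symmetrically, if $f(c)=b-c<M$, then the second term equals $f(c)$. If both cases hold, $c$ is a test center. Otherwise $\rho(c)=f(c)$ by Lemma 1. ∎

## 3 Algorithm for Extension Queries

In this section, we develop a fast way to continue a match that is already known to be long. Throughout the paper,
$$K=\lceil\log_2 n\rceil+6,\qquad g=\max\{7,\lceil\sqrt K\,\rceil\},\qquad \lambda_h=2^{\lfloor h/6\rfloor}\quad(0\le h\le 6K).$$
The multiples of $6g$ are called *base levels*.

### 3.1 Left-to-Right Parsing

For each level $h$ we partition $S\#$ into *blocks*, each labeled with a *symbol*. The level-0 blocks and symbols are the letters. A level-$h$ block is *short* if it has length at most $\lambda_h$ and does not contain $\#$. Every symbol has an independent random bit.

To obtain level $h+1$, we erase the boundary *after* a block $Y$ if $Y$ and its predecessor $Y'$ are both short and

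- $h$ is even, and $Y'$ and $Y$ have the same symbol; or
- $h$ is odd, and the symbols of $Y'$ and $Y$ have bits 0 and 1, respectively.

The symbol of a new block is the sequence of the symbols of its children. It has the form $A^jB$, where $j\ge0$ and $A$ is short. We store each symbol once, with its length, in a hash table shared by all strings.

The *height* of a position is the largest level at which a block ends there. The *level-$h$ mark* of the position is the minimum of its height and $h$. The *word* of a level-$h$ block is its sequence of letters, each paired with its level-$h$ mark. Words and symbols determine each other. Only the last mark of a level-$h$ word equals $h$, so no such word is a proper prefix of another.

**Lemma 3.**

(a) The heights of positions $1,\dots,x$ depend only on $S(0,x]$.

(b) The level-$h$ mark of a position $x\ge32\lambda_h$ depends only on $S(x-32\lambda_h,x]$.

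(c) For a fixed string and a fixed interval of $m$ positions, the expected number of level-$h$ blocks ending in the interval is $O(1+m/\lambda_h)$.

*Proof.* Part (a) holds because the rule never looks to the right.

For (b), the decision at $x$ depends on the letters and level-$h$ marks in $[x-2\lambda_h,x]$. Hence the level-$h$ mark depends on the last $1+2\sum_{i<h}\lambda_i\le32\lambda_h$ letters.

For (c), let $N_h$ be the number in question and let $h$ be even, so that $\lambda_{h+1}=\lambda_h$. We claim that adjacent short blocks of level $h+1$ have different symbols. Suppose that both are $A^jB$. If $j=0$, the boundary after the second $B$ would have been erased. If $j\ge1$, the first $A$ of the second block equals its predecessor $B$, so again the boundary after $B$ would have been erased.

All but $2m/\lambda_h+O(1)$ of the level-$(h+1)$ boundaries in the interval follow two short blocks. By the claim, each of these is erased with probability $1/4$. Therefore
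$$\mathbb E N_{h+2}\le\tfrac34\,\mathbb E N_h+\frac{m}{2\lambda_h}+O(1).$$
The threshold doubles once every three such rounds, and $(3/4)^3<1/2$. The bound follows by induction. ∎

### 3.2 Views and Fingers

The level-$h$ *view* of $S$ on $(x,y]$ is the list of level-$h$ blocks that meet $(x,y]$. Each block is given by its symbol and its offset from $x$. Intervals are always clipped to $S\#$. A parsed string is represented by its whole top-level view, which has expected size $O(1)$. The *finger* of $S$ at $e$ consists of the level-$h$ views on $(e-2^{10}\lambda_h,\ e+2^{10}\lambda_h]$ for all $h$.

**Lemma 4.**

(a) A finger can be computed in $O(K)$ expected time.

(b) Given a level-$h$ view and a base level $b$ with $h-O(g)\le b\le h$, the level-$b$ view on a subinterval can be computed in $O(g)$ time plus the sizes of the two views.

(c) Let $X$ be a prefix of a parsed string $U$, and let $Y$ be a suffix of a parsed string $V$. Then $XY$ can be parsed in $O(K)$ expected time, creating $O(1)$ expected new symbols per level.

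(d) An explicit string of length $\ell$ can be parsed in $O(\ell+K)$ expected time, creating $O(1+\ell/\lambda_h)$ expected symbols on level $h$.

*Proof.* For (a), go down from the top level and keep only the children that meet the required interval. For (d), apply the definition. Both bounds follow from Lemma 3(c).

For (b), descend in the same way. At most two blocks per level meet the subinterval only partly. Each symbol stores a shortcut down the chain of only children below it, stopping at the next base level. With these shortcuts, the other blocks are expanded in time proportional to the output.

For (c), let $e=|X|$, and compute the fingers of $U$ and $V$ at the cuts. By Lemma 3(a,b), the level-$h$ blocks of $XY$ that do not meet $(e,e+32\lambda_h]$ are blocks of $U$ or of $V$. We build the finger of $XY$ at $e$ from the bottom up. To pass to level $h+1$, apply the rule to the level-$h$ blocks that meet $(e,e+32\lambda_{h+1}]$. The first new block may have earlier children $A^j$, which we read from the finger of $U$. The last may have later children $A^jB$, which we read from the finger of $V$. The work is linear in the sizes of the three fingers. ∎

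### 3.3 Comparing Symbols

**Lemma 5.** Spending $O(g)$ expected time on each new symbol of a positive base level, we can support the following query. Given two symbols of level $h$, return the $\mathit{lcp}$ of their words. The query takes $O(1)$ time if $h$ is a base level, and $O(g)$ time otherwise.

*Proof.* Level 0 is trivial. For each base level $b>0$ we keep the compacted trie $\mathcal T_b$ of the words of all level-$b$ symbols, equipped with Fact 2(a,b). We keep its Euler tour in the list of Fact 2(c). A query at level $b$ is then a lowest common ancestor query.

At any other level, skip the common non-last children of the two distinct symbols. If the next children are equal, exactly one of them is a last child, and the words first differ at its last position. Otherwise recurse on these two children. We reach a base level in $O(g)$ steps.

It remains to insert a new symbol $X$ into a nonempty trie $\mathcal T_b$. By Fact 2(b), it suffices to find a stored word having the longest common prefix with the word of $X$, and the length of this prefix. Let $b'=b-6g$.

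*Stored information.* Let $b'\le h\le b$, and let $\pi$ be a word that is empty or ends with a mark at least $h$. Let $C(\pi,h)$ be the set of level-$h$ symbols that follow the prefix $\pi$ in stored words. We maintain the invariant that $C(\pi,h)$ is listed completely in a hash table whenever it has at least two elements.

Each listed element has a *witness*, a stored word in which it follows $\pi$. For each $A$, the list records an element $A^jB$ with the largest $j$. If $h=b'>0$, the list is also a subset in the sense of Fact 2(c): each element is represented by a new item next to its leaf in the tour of $\mathcal T_{b'}$.

*The descent.* Let $\pi_h$ be the longest prefix of the word of $X$ that is a prefix of a stored word and is empty or ends with a mark at least $h$. Let $Y_h$ be the level-$h$ symbol that follows it in $X$. Thus $\pi_b$ is empty and $Y_b=X$.

We visit $h=b,b-1,\dots,b'$, knowing $Y_h$ and one element $Y'$ of $C(\pi_h,h)$ with a witness. Initially $Y'$ is any stored symbol. We first put $Y'$ on the list, which is then complete by the invariant. There are three cases.

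1. $Y_h$ is listed. Its witness agrees with $X$ up to, but not including, the last position of $Y_h$. No stored word does better, by the choice of $\pi_h$. We stop.
2. $Y_h=A^jB$ is not listed and $h>b'$. Let $i\le j$ be largest such that some listed symbol has at least $i$ non-last children equal to $A$. Then $\pi_{h-1}=\pi_hA^i$. We continue with the $(i+1)$-th children of $Y_h$ and of that symbol, keeping its witness.
3. $Y_h$ is not listed and $h=b'$. The listed symbol with the longest common prefix with $Y_h$ is its predecessor or its successor in the tour of $\mathcal T_{b'}$. We find it by Fact 2(a,c), or take $Y'$ if $b'=0$. Its witness is the required word.

Finally, we add $Y_h$ with witness $X$ to every visited list that lacks it. These are the only nonempty sets $C(\pi,h)$ that gain an element, so the invariant is preserved.

To address the lists, we name the pair $(\pi_hA^i,h-1)$ by the name of $(\pi_h,h)$ together with $A$ and $i$, omitting $A$ if $i=0$. The marks determine this decomposition, so every pair has exactly one name. The total time is $O(g+\log\log n)=O(g)$. ∎

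### 3.4 Comparing Views

A block can be much longer than $\lambda_h$, so two matching fragments need not contain a common level-$h$ boundary. The following notion deals with this.

Let $z$ be a position of a level-$h$ block $Z$, followed by at least $\lambda_h$ further positions of $Z$. Descend from $Z$ through last children for as long as they contain $z$. We arrive at a block $A^jB$ that is a suffix of $Z$, with $z$ in one of the $j$ copies of $A$. Let $\mathrm{lev}(z)$ be the level of $A$.

The descent takes $O(g+K/g)=O(g)$ time, if each base-level symbol stores its last descendant on the previous base level. Since $|A|\le\lambda_h$, we have the following.

**Observation 1.** The value $\mathrm{lev}(z)$ is the maximum height in $[z,z+\lambda_h)$, and this maximum is first attained at the end of the copy of $A$ containing $z$. If $z<z'$ lie in $Z$ and $\mathrm{lev}(z)=\mathrm{lev}(z')$, then both lie in the same $A^j$. In that case $S[z..z']$ has a period at most $\lambda_h$.

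**Lemma 6.** Suppose that we are given level-$h$ views of $W$ on $(x,x+m]$ and of $W'$ on $(x',x'+m]$, and a number $t\ge64\lambda_h$ with $W(x-t,x]=W'(x'-t,x']$. Then the $\mathit{lcp}$ of the two viewed fragments can be computed in $O(g)$ time plus the sizes of the views. The term $O(g)$ drops to $O(1)$ if $h$ is a base level and $W$ has a level-$h$ boundary in $[x-t+32\lambda_h,\ x]$.

*Proof.* Align $x$ with $x'$. By Lemma 3(b), the level-$h$ marks of the two strings agree from position $x-t+32\lambda_h$ until the first mismatch of letters. So it suffices to find the first mismatch of words.

If the stated boundary exists, the first blocks of the two views start at aligned positions. We skip equal blocks and apply Lemma 5 to the first unequal pair.

Otherwise, in both strings the first block contains $z=x-2\lambda_h$, and we perform the descent above. By Observation 1, both descents reach aligned copies of the same symbol $A$. After these copies, the remainders of the two blocks are $A^iB$ and $A^{i'}B'$. We skip $\min\{i,i'\}$ copies of $A$ and look at the next two symbols. If they differ, Lemma 5 finds the mismatch. If they are equal, then so are the marks at their ends. Both level-$h$ blocks then end there, and we continue as in the first case. ∎

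The last lemma of this section shows that the slow case is rare for palindromes.

**Lemma 7.** Let a palindrome $P$ occur inside a level-$h$ block, avoiding the last position of the block. If $P$ has a palindromic suffix $Q$ with $128\lambda_h\le|Q|\le|P|/4$, then $P$ has a period at most $\lambda_h$.

*Proof.* The string $Q$ is also a prefix of $P$. Let $\alpha=32\lambda_h$. By Lemma 3(b) and Observation 1, the $\alpha$-th positions of the two occurrences of $Q$ have the same value of $\mathrm{lev}$. Hence $P[\alpha..|P|-|Q|+\alpha]$ has a period $p\le\lambda_h$.

This fragment overlaps its mirror image in more than $p$ letters, so $P[\alpha..|P|-\alpha+1]$ has period $p$. It contains both $Q[\alpha..|Q|]$ and $Q[1..|Q|-\alpha+1]$. These overlap within $Q$ in more than $p$ letters. Thus $Q$ has period $p$, and so does $P$. ∎

## 4 Algorithm for Dynamic LPS

This section proves our main result.

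**Theorem 1.** There is a Las Vegas data structure for the dynamic LPS problem with the following bounds.

- $\mathsf{make}(X)$ takes $O(|X|+\log n)$ expected time and space.
- $\mathsf{concat}$, $\mathsf{substring}$ and $\mathsf{reverse}$ take $O(\log n)$ expected time and space.
- An LPS is reported in $O(1)$ time, and the maximal palindrome at any center in $O(\log n)$ time.

For each member $S$ we keep the parsings of $S$ and $S^R$, and the structure described below for both strings. Then $\mathsf{reverse}$ is a swap, and every other operation is carried out twice. The structure is symmetric, so we describe only one of two mirror cases each time.

### 4.1 Representing All Maximal Palindromes

**Cells.** For $0\le k\le K$, the centers of $S$ are partitioned into intervals called *$k$-cells*. For $k\le3$ they are singletons. For $k>3$, a $k$-cell is a union of $(k-1)$-cells and has between $2^{k-3}$ and $2^{k-1}$ centers. If $S$ has fewer than $2^{k-3}$ centers, there is a single $k$-cell.

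The cells form a tree of degree at most 8. Any sequence of $(k-1)$-cells with at least $2^{k-3}$ centers in total can be grouped into $k$-cells: group greedily, and join the leftover to the last group. Cells use relative positions and are never modified, so strings can share them.

**Bands.** Scales $k\ge2g$ with the same value of $\lfloor k/g\rfloor$ form a *band*. For such $k$, put $\beta=g(\lfloor k/g\rfloor-1)$ and
$$b_k=6\beta,\qquad \mu_k=2^\beta=\lambda_{b_k},\qquad \tau_k=\mu_k/2^g.$$
These values are constant on a band, $b_k$ is a base level, and $2^{k-2g}<\mu_k\le2^{k-g}$.

**Certificates.** Let $c$ have radius $r$ and scale $k\ge2g$. A *certificate* of $c$ is one of the following.

- A *tag*, asserting that the maximal palindrome at $c$ has a period at most $\mu_k$.
- A *left view* and a *right view*, one for each ray $Z$ of $c$. Each is the level-$b_k$ view on $(x,x+v]$ of some string $W$ such that $(W\#)(x-r,x+v]=Z(0,r+v]$. Its *reach* $v$ satisfies $\tau_k\le v\le\mu_k$.

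The string $W$ need not be in the collection, which is what allows views to survive edits. A view is *fresh* if it is taken from $S$ or $S^R$ at the actual end of the palindrome, with reach $\mu_k$.

**Records.** Let $\rho_k(c)=\min\{\mathrm{rad}(c),2^{k+1}\}$. The *record* of a $k$-cell lists its $k$-long centers as $O(1)$ *groups*. A group is an arithmetic progression on which one of three things holds: $\rho_k=2^{k+1}$, or all palindromes have scale $k$ and the same start, or all have scale $k$ and the same end. If $k\ge2g$, each group of the last two kinds has one certificate, valid for all its members.

Each $k$-cell also stores a center of maximum radius among its centers of scale at most $k$. This is computed in $O(1)$ time from its record and its children. The root therefore gives an LPS. The radius of $c$ is $\rho_k(c)$ for the largest $k$ whose record lists $c$, or 0 if there is none. This proves the query bounds.

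For a $k$-long center $c$, let $\mathsf{Eval}(c,k)$ return $\rho_k(c)$, together with a certificate if $c$ has scale $k\ge2g$.

**Lemma 8.** The record of a $k$-cell can be computed from the records of its children in $O(1)$ time and $O(1)$ calls of $\mathsf{Eval}(\cdot,k)$. Which calls are made depends only on the string and the cell.

*Proof.* The $k$-long centers are those with $\rho_{k-1}=2^k$. For $k=0$, we compare two letters instead. By Lemma 1 these centers form a progression, and its first element, last element and size give its difference $\delta$.

We evaluate the test centers of Lemma 2 with $M=2^{k+1}$ and make them singleton groups. Formula (1) divides the other centers into those with value $M$, those starting at $a$, and those ending at $b$. The first class forms at most two groups. The other two classes are symmetric, so consider the one ending at $b$.

We evaluate its first member separately, and let $G$ be the group of the remaining members. If $k<2g$, we are done. If $2\delta\le\mu_k$, we give $G$ a tag. Otherwise we give $G$ the certificate of its first member $c^*$.

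To see that this certificate is valid, let $c\in G$. Its palindrome is a suffix of that of $c^*$, so a tag or a right view carries over. All palindromes of $G$ start more than $2\delta>\mu_k$ letters after $a$. Hence the left ray of $c$ begins with $S(c,b]$, followed by $\mu_k$ letters that continue the period $2\delta$. These letters are the same for $c$ and $c^*$, so the left view carries over too. ∎

**Lemma 9.** $\mathsf{make}(X)$ takes $O(|X|+K)$ expected time.

*Proof.* Let $\ell=|X|$. We parse $X$ and $X^R$ by Lemma 4(d). The positive base levels receive $O(K/g+\ell/2^g)$ expected new symbols, so Lemma 5 adds $O(K+\ell)$ time.

We compute all radii by Manacher's algorithm, which works for any $\theta$, and build the $O(\ell+K)$ cells by Lemma 8. Only $O(\ell/2^{2g})$ cells need certificates. Each fresh view is obtained in $O(K)$ expected time by Lemma 4(a), and $K\le2^{2g}$. ∎

### 4.2 Unchanged Maximal Palindromes

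A substring is obtained by taking a prefix and then a suffix. So let the new string be $S=U(0,e]$, or $S=XY$ with $e=|X|$. We call $e$ the *seam*.

**Observation 2.** A $k$-cell of an argument remains valid in $S$, with its record and its descendants, if all its centers are at distance more than $2^{k+2}$ from the seam.

Indeed, its record concerns at most $2^{k+2}$ letters on each side of each center.

We keep these cells. For $k=0,1,\dots,K$, we regroup the remaining centers into $O(1)$ new $k$-cells and apply Lemma 8. The task is thus to answer $O(1)$ calls $\mathsf{Eval}(c,k)$ per scale, all with $|c-e|\le2^{k+3}$.

As preparation, we parse $S$ and $S^R$. By Lemmas 4(c) and 5, this takes $O(K+(K/g)\cdot g)=O(K)$ expected time. We compute the fingers at the seam of $S$, of the arguments, and of their reversals. By a descent in the cell tree of each argument, we also collect its $k$-cells within distance $2^{k+4}$ of the seam, for all $k$. Every old record near the seam is then available in $O(1)$ time.

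**Sizes of views.** Each call, and each old group examined in Section 4.4, involves $O(1)$ views. Each view has some level $h$ and covers $O(\lambda_h)$ positions. By Lemma 3(b), the boundaries inside a stored view are those of the actual string.

The calls and the groups do not depend on random choices. Hence all views that *could* be used lie within $O(K)$ fixed intervals of this kind. By Lemma 3(c), their total expected size is $O(K)$. We charge this amount once and omit the sizes of views from now on.

**Lemma 10** (direct evaluation). Let $c$ be a $k$-long center of $S$ with $|c-e|\le2^{k+3}$. In $O(g)$ time we can compute $\min\{\mathrm{rad}_S(c),2^{k+2}\}$, as well as fresh views if $c$ has scale $k\ge2g$.

*Proof.* For $k<6$, compare letters. Otherwise let $h=6(k-6)$. The level-$h$ views in the fingers of $S$ and $S^R$ cover distance $2^{k+4}$ from the seam. The two rays agree on $t=2^k=64\lambda_h$ letters, so Lemma 6 applies. Fresh views are extracted by Lemma 4(b). ∎

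Since $g^2=O(K)$, we can afford $O(g)$ direct evaluations. In particular, we can afford $O(1)$ of them per band. Note also that a fresh view for an end within distance $\mu_k$ of the seam is read from a finger in $O(1)$ time.

### 4.3 Shortened Maximal Palindromes

**Lemma 11.** The structure for $S=U(0,e]$ can be computed in $O(K)$ expected time.

*Proof.* Consider a call $\mathsf{Eval}(c,k)$. The new value $r$ of $\rho_k(c)$ is the minimum of its old value and $e-c$. Suppose that a certificate is needed. If $k$ is the last scale of its band, we evaluate directly. Otherwise let $s=\mathrm{rad}_U(c)-r$. The records of $U$ at scales $k$ and $k+1$ give $\min\{s,\mu_k\}$. Note that $s>0$ implies $c+r=e$.

*Case $s\ge\mu_k$.* The left ray of $c$ agrees with its right ray in $U$ on $r+\mu_k$ letters. So the view of $U$ on $(e,e+\mu_k]$ serves as the left view. We take a fresh right view.

*Case $s<\mu_k$.* In $U$, the center has scale $k$ or $k+1$, so it has a certificate in the same band. A tag remains valid. Otherwise we keep the right view if $c+r+\mu_k\le e$, and take a fresh one if not.

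The old left view covers the positions $(r+s,r+s+v]$ of the left ray, and we must extend it backwards by $s$ letters. Let its first block begin just after position $o$ of the ray. If $o\le r$, no block is missing.

Otherwise $r<o\le r+s$, so in $U$ the two rays agree on their first $o\ge32\mu_k$ letters. By Lemma 3(b), $U$ has a level-$b_k$ boundary at $c+o$. We prepend the view of $U$ on $(e,c+o]$. The result is a view of the string formed by $U(0,c+o]$ followed by the rest of the old string $W$: the earlier blocks are correct by Lemma 3(a), and the later ones by Lemma 3(b). In either case we trim the view to reach $\min\{\mu_k,v+s\}$.

Apart from $O(1)$ calls per band, every call takes $O(1)$ time. ∎

### 4.4 Extended Maximal Palindromes

Now let $S=XY$. A center $c\ne e$ is a *seam center* if its maximal palindrome in $X$ or in $Y$ reaches the seam. Its *old scale* is $j=\lfloor\log_2|c-e|\rfloor$, and its *extension* is $\mathrm{rad}_S(c)-|c-e|$. For $j\ge2g$, we call the extension *large* if it is at least $\tau_j$. Radii change only at seam centers and at $e$.

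#### 4.4.1 Computation of Extensions

**Lemma 12.** In $O(K)$ time we can declare $O(1)$ scales per band *exceptional* and compute the following for every $j\ge2g$.

(a) Whether some seam center of old scale $j$ has a large extension.

(b) If $j$ is not exceptional and there is no such center, the extensions of all seam centers of old scale $j$. Each of these centers either had views as its certificate, or is known to have a new palindrome with a period at most $\mu_j$.

*Proof.* Consider the centers in $X$ and one band, with parameters $b,\mu,\tau$. It suffices to spend $O(g)$ time on the band.

The seam centers of old scale $j$ lie in $O(1)$ groups of $X$. Each group contributes either all its members or at most one. Let $e-d$ be the last level-$b$ boundary of $S$ not after $e$, counting 0 as a boundary. Call a scale $j$ *anchored* if $2^j\ge d+32\mu$, and *enclosed* if $2^{j+2}\le d$. Every other scale satisfies $d/4<2^j<2d$. We declare these at most three scales exceptional.

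Call a seam center *slow* if it has a tag or if its old scale is enclosed. If slow centers exist, let $P$ be the longest of their palindromes in $X$, and let $j^*$ be its scale. We also declare $j^*$, $j^*-1$ and $j^*-2$ exceptional, as far as they lie in the band.

*Exceptional scales.* For the seam centers of each group, we evaluate the test centers of Lemma 2 directly in $S$, with $M=2^{j+2}$. An extension is large exactly when $\rho(c)+c-e\ge\tau$. By (1), every other member satisfies $\rho(c)+c\le\rho(c_t)+c_t$. So the test centers decide (a). This costs $O(g)$ time per exceptional scale.

*Other scales, centers that are not slow.* Such a center has views, and its scale is anchored. We compare its left view with the view of $S$ on $(e,e+\tau]$, using the fast case of Lemma 6 with $t=2^j$. In $O(1)$ time, this gives the minimum of $\tau$ and the extension, for all seam centers of the group at once.

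*Other scales, slow centers.* The palindrome $Q$ of such a center is a suffix of $P$, and $128\mu\le|Q|\le|P|/4$. Hence $P$ has a period $p\le\mu$, either by its tag or by Lemma 7.

The $\mu$ letters before $Q$ lie within $P$. So after its first $|Q|/2$ letters, the left ray continues the period $p$ of $Q^R=Q$ for $\mu$ more letters. These letters are determined by the last $p$ letters of $X$, and so they are the same for all such centers. One direct evaluation therefore gives the minimum of $\tau$ and the extension for all of them. If this value is below $\tau$, all their new palindromes have period $p$. ∎

Let $k^\circ$ be the largest old scale at which a large extension occurs, on either side of the seam. If there is none, let $k^\circ=2g-1$.

**Lemma 13.** At most one center $c$ with $|c-e|<2^{k^\circ+1}$ is $(k^\circ+5)$-long in $S$.

*Proof.* Let $m=2^{k^\circ+1}$. Suppose that $c<c'$ are two such centers, and put $\delta=c'-c<2m$. As in Lemma 1, $S(c-16m,c'+16m]$ has period $2\delta$ and is symmetric about every $c-i\delta$.

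One of these points, $c''$, satisfies $m\le e-c''<3m$, and its radius is at least $12m$. It is therefore a seam center of old scale greater than $k^\circ$ whose extension is at least $9m$. This extension is large, which contradicts the choice of $k^\circ$. ∎

#### 4.4.2 Computation of the New Records

**Lemma 14.** The structure for $S=XY$ can be computed in $O(K)$ expected time.

*Proof.* We apply Lemma 12, find $k^\circ$, and answer the calls $\mathsf{Eval}(c,k)$ in three ranges of scales.

*Low scales: a large extension exists and $2^{k+4}\le\tau_{k^\circ}$.* Let $c^\circ$ be a seam center of old scale $k^\circ$ with a large extension, say $c^\circ<e$. Then $S(e-\tau_{k^\circ},e+\tau_{k^\circ}]$ is the reversal of the corresponding fragment around $2c^\circ-e$, which lies in $X$. We collect the cells of $X$ around $2c^\circ-e$ once, in $O(K)$ time. Each call then returns the value and the certificate of the center $2c^\circ-c$ of $X$, with left and right views exchanged.

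*Middle scales: all other $k\le k^\circ+4$.* We evaluate directly. There are at most $3g+O(1)$ such scales, because either $k^\circ=2g-1$ or $\tau_{k^\circ}>2^{k^\circ-3g}$.

*High scales: $k\ge k^\circ+5$.* We evaluate directly if $k$ is the first scale of its band, or if $k$ or $k-1$ is exceptional. This happens $O(1)$ times per band. Otherwise assume $c\le e$ by symmetry. There are three cases.

1. $e-c<2^{k^\circ+1}$. By Lemma 13, all such calls concern the same center. We compute its radius once by Fact 1. It needs a certificate at only one scale, where we evaluate directly.

2. Case 1 does not apply, $c$ is $k$-long in $X$, and its old value of $\rho_k$ equals $2^{k+1}$ or is less than $e-c$. Then this value is unchanged. We keep the certificate, if there is one, but take a fresh right view if the palindrome has views and ends within $\mu_k$ of the seam.

3. Otherwise $c$ is a seam center of old scale $j$ with $k^\circ<j\le k$. Its extension $l$ is less than $\tau_j$, so $j\in\{k-1,k\}$. Thus $j$ is a non-exceptional scale in the band of $k$, and Lemma 12(b) gives $l$.

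In Case 3, suppose that a certificate is needed. If Lemma 12(b) gives a period, we return a tag. Otherwise we take a fresh right view and *advance* the old left view by $l$ letters, which lowers its reach from $v$ to $v-l$. We replace the advanced view by a fresh one, using a direct evaluation, in two situations: when an independent coin of probability $1/g$ says so, and when $v-l<\tau_k$.

It remains to bound the probability of the second situation. Fix the random bits of the parsing. The coins affect only which views are fresh. They do not affect groups, tags or exceptional scales. So each view has a fixed chain of earlier views from which it is derived if no replacement occurs.

The chain begins with reach $\mu_k=2^g\tau_k$, and every replacement restores this reach. Sharing, copying and the operation of Lemma 11 never lower the reach. An advance lowers it by less than $\tau_k$. Hence $v-l<\tau_k$ is possible only if none of the previous $2^g-2$ advances on the chain was replaced by its coin. This has probability at most $(1-1/g)^{2^g-2}\le1/g$.

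Each call in Case 3 therefore takes $O(1)$ expected time. In total, we make $O(g)$ direct evaluations in expectation and spend $O(K)$ expected time on everything else. ∎

Lemmas 9, 11 and 14 prove Theorem 1. The answers never depend on the random choices, so the bounds also hold when operations are chosen according to earlier answers.

**Corollary 1.** After $O(n)$ expected preprocessing time, an LPS of a string of length at most $n$ can be maintained in $O(\ell+\log n)$ expected time per block-wise edit. Moving, copying or reversing a block of any length takes $O(\log n)$ expected time. So does finding an LPS of any substring of any past version.

**Corollary 2.** Given a straight-line program with $z$ rules that generates a string of length $n$, an LPS of that string can be found in $O(z\log n)$ expected time.

## 5 Lower Bound for Block-wise Edits

Reading a new block, given as $\ell$ machine words, takes $\Omega(\ell)$ time. In this section, we show that the logarithmic term is necessary as well.

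**Theorem 2.** Consider a Las Vegas data structure in the cell-probe model with $O(\log n)$-bit cells. Suppose that it maintains the length of an ordinary LPS of a string over $\{0,1,2\}$ of length at most $n$, under block-wise edits with $\ell=2$. Then, regardless of preprocessing, it needs $\Omega(\log n)$ expected probes per edit, on average over some sequence of edits.

*Proof.* Let $N=\Theta(n^{1/4})$ be a power of two, let $M=2N^2$, and let $\pi$ be the bit-reversal permutation of $\{0,\dots,N-1\}$. The initial string is
$$0^{L_0}\,12\;0^{L_1}\,12\cdots0^{L_{N-1}}\,12,\qquad\text{where } L_{\pi(t)}=(2N-t)M.$$
Let $s_i$ be the number of letters that initially precede the run $0^{L_i}$. Choose $\Delta_0,\dots,\Delta_{N-1}$ independently and uniformly from $\{1,\dots,N\}$. In step $t=0,\dots,N-1$, put $i=\pi(t)$ and perform two edits:

1. Replace the letters at positions $s_i+2$ and $s_i+3$ by $12$, and read the length of the LPS.
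2. Replace the $\Delta_t+2$ letters starting at position $s_i+L_i/2$ by $12$.

Before step $t$, run $i$ is intact and has moved to the left by
$$D_t=\sum_{u<t,\ \pi(u)<\pi(t)}\Delta_u\le N^2-N.$$
So both edits fall strictly inside this run. The only factors of length two that ever occur are $00$, $01$, $12$ and $20$. Hence an LPS is a longest run of zeros.

The first edit leaves a run of length $L_i-D_t-3>L_i-M\ge NM$. Runs not yet processed have length at most $L_i-M$, and pieces of processed runs have length at most $NM$. The answer in step $t$ is therefore $L_i-D_t-3$, and it reveals $D_t$.

We now apply the argument of [15]. Build a complete binary tree over the steps, and consider a node whose children span the intervals $I$ and $J$ of $m$ steps each. The sets $\pi(I)$ and $\pi(J)$ interleave, beginning with an element of $\pi(I)$. So, given all $\Delta_u$ with $u\notin I$, the answers during $J$ determine all $\Delta_u$ with $u\in I$. These values have entropy $m\log_2N$.

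Fix the random bits of the data structure. Given the other $\Delta_u$, the steps before $I$ can be simulated. The steps of $J$ can then be simulated from the addresses and contents of those cells that are read during $J$ and were last written during $I$. Each such cell is described by $O(\log N)$ bits. Hence their expected number is $\Omega(m)$, once $m$ exceeds a constant.

Every read is counted at no more than one node, namely the lowest common ancestor of its step and the step of the last write. Summing over the tree gives $\Omega(N\log N)$ expected probes for $2N$ edits. ∎

In a persistent collection, this sequence can be repeated from the stored initial string. The lower bound for the dynamic LPS problem therefore also holds when amortized over longer sequences of operations.

## 6 Conclusions and Future Work

We have shown that maintaining an LPS under block-wise edits takes $\Theta(\ell+\log n)$ expected time per edit. Logarithmic time also suffices to maintain all maximal palindromes, ordinary or reverse-complement, under concatenation, substring extraction and reversal of persistent strings.

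The following questions are not settled here.

1. The proof of Theorem 2 deletes long blocks. Can an LPS be maintained in $o(\log n)$ time when only single-character edits are allowed?
2. Can the bounds of Theorem 1 be achieved deterministically?
3. Can the longest square or the longest gapped palindrome be maintained in $O(\log n)$ time under the same operations? There, a concatenation can create matches at many scales that do not extend any earlier match, so our certificates do not apply directly.
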